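\documentclass[aps,prb,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Dynamical protection of nonlinear chiral edge modes at arbitrary amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A chiral nonlinearity pins the edge modes of a topological chain at zero energy. Whether these modes withstand perturbations has been examined mostly by simulation, and those that develop a plateau were reported to be unstable. We prove that in nearest-neighbour chains, disordered or not, a chiral edge mode of any amplitude is linearly stable as long as no effective coupling changes sign. Any loss on the empty sublattice, however weak, then makes the family of edge modes a local attractor of the full nonlinear dynamics. Without loss, we prove asymptotic stability at every amplitude for a class of saturable couplings. The plateau modes are linearly stable too. They are fragile because of a transient nonreciprocal gain, and we find the exact exponential rate at which their noise threshold falls with the length of the plateau.
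\end{abstract}
\maketitle

The zero mode of the Su--Schrieffer--Heeger (SSH) chain \cite{SSH} is the simplest topological boundary state. In a linear Hermitian lattice its stability is automatic, because the evolution preserves the distance between any two solutions. In a nonlinear lattice this is lost, and a mode whose existence is enforced by topology may still be destroyed by a small disturbance.

Jezequel and Delplace \cite{JD} showed that nonlinearities with a generalised chiral symmetry keep the edge mode at zero energy as its amplitude grows. Such modes have since been observed \cite{Guo}, extended to other models \cite{Zhou,Bai}, and related to nonlinear invariants and spatial chaos \cite{Sone}. This protection concerns stationary solutions. Stability was tested numerically in Ref.~\cite{JD}, where the mode was found to become unstable when it spreads into a plateau, and the dependence on the model was left open. Other stability studies of nonlinear SSH edge modes rest largely on computed spectra and simulations \cite{Bai,Ma,Chaunsali,Yosia}. On the rigorous side, there are dispersive estimates for the linear chain \cite{KSW} and convective stability results for travelling waves of a continuum approximation \cite{LHW}.

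Here we turn the static protection of Ref.~\cite{JD} into a dynamical one, with no restriction on the amplitude. Chiral symmetry splits the perturbations of an edge mode into two nonreciprocal chains, each similar to a Hermitian one. From this we obtain linear stability, and then nonlinear stability for all times, first with loss and next without. Finally we return to the plateau modes. They have no growing eigenmode, and we compute the noise level they can tolerate. The nonlinear results are proved in the appendices.

We label the sites by $n\ge1$ and set $\psi_0=0$. Odd sites form the sublattice $A$ and even sites the sublattice $B$. The dynamics is
\begin{equation}
i\partial_t\psi_n=F_n(\psi_{n-1},\psi_n,\psi_{n+1})-i\gamma\,1_B(n)\,\psi_n ,
\label{model}
\end{equation}
where $\gamma\ge0$ is a possible loss on $B$. The $F_n$ are smooth in the real sense, and their derivatives are bounded on bounded sets, uniformly in $n$. We make three assumptions.
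\begin{itemize}
\item (i) The linear part of $F_n$ is $t_{n-1}\psi_{n-1}+t_n\psi_{n+1}$, with all $t_n$ in a compact subset of $(0,\infty)$. It is gapped and topological: $\prod_{i=j}^{j+m-1}t_{2i-1}/t_{2i}\le Cq^m$ for some $q<1$ and all $j,m$.
\item (ii) $F$ commutes with global phase rotations and with complex conjugation.
\item (iii) $F$ is chiral: $F_n(u,-v,w)=F_n(u,v,w)$.
\end{itemize}
By (ii) and (iii), $F_n(0,v,0)=0$, which is the chirality condition of Ref.~\cite{JD}. Our version is somewhat stronger, since it excludes cross-phase terms such as $|\psi_{n+1}|^2\psi_n$. The main examples are
\begin{equation}
F_n=g_{n-1}(\psi_{n-1})+g_n(\psi_{n+1}),\qquad g_n(z)=T_n(|z|^2)\,z,
\label{bond}
\end{equation}
with real $T_n$. The chiral model of Ref.~\cite{JD} is the two-periodic case
\begin{equation}
g_1(z)=(t_1+t_1'|z|^2)z,\qquad g_2(z)=(t_2+t_2'|z|^2)z,\qquad 0<t_1<t_2 .
\label{JDmodel}
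\end{equation}
We write $\|\cdot\|$ for the $\ell^2$ norm, $\|\cdot\|_q$ for the $\ell^q$ norm, and $\jb t=1+|t|$.

An \emph{edge mode} is a nonzero real $\Psi\in\ell^2$ that vanishes on $B$ and solves $F(\Psi)=0$. It is stationary for every $\gamma$, as are its phase rotations. By (ii), the differential of $F$ at $\Psi$ acts as $w\mapsto L^+\Re w+iL^-\Im w$, where $L^\pm$ are real tridiagonal matrices. Their diagonals vanish, on $B$ by (iii) and on $A$ because $F_n(0,v,0)=0$.

We call $\Psi$ \emph{regular} if the effective couplings $L^\pm_{n,n+1}$ and $L^\pm_{n+1,n}$ are all positive. For \eqref{bond} they have the form $t_n$, $g_n'(a)$ or $g_n(a)/a$ with $a$ real, so every edge mode is regular when $g_n'>0$ on the real line. This covers \eqref{JDmodel} for all $t_1',t_2'\ge0$, and thus all three chiral cases simulated in Ref.~\cite{JD}. Every edge mode is also regular for the hoppings $t_n+t_n'(|\psi_n|^2+|\psi_{n+1}|^2)$, $t_n'\geq0$, used in Refs.~\cite{Hadad,Bai}.

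To linearize, put $\psi=\Psi+w$. Write $w=x^++ix^-$ on $A$ and $w=i(x^++ix^-)$ on $B$, with $x^\pm$ real. The linearized equation $\partial_tw=\cA w$ splits into an amplitude channel ($+$) and a phase channel ($-$):
\begin{equation}
\partial_tx^\pm_A=L^\mp x^\pm_B,\qquad \partial_tx^\pm_B=-L^\pm x^\pm_A-\gamma x_B^\pm .
\label{channels}
\end{equation}
In each channel the bond $(n,n+1)$ carries two couplings. One of them, $\mu_n$, appears in the equation of its $B$ end, and the other, $\nu_n$, in the equation of its $A$ end. They differ in general, even when \eqref{model} is Hamiltonian. For a regular mode we remove the difference by an imaginary gauge transformation \cite{HN,YW}, a rescaling also familiar from the theory of sign-stable matrices \cite{QR}. Define
\begin{equation}
p_1=1,\qquad \frac{p_{n+1}}{p_n}=\begin{cases}\nu_n/\mu_n,& n\text{ odd},\\ \mu_n/\nu_n,& n\text{ even},\end{cases}
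\qquad X_n=\sqrt{p_n}\,x_n,\qquad \tau_n=\sqrt{\mu_n\nu_n}.
\label{weights}
\end{equation}
Then \eqref{channels} becomes
\begin{equation}
\partial_tX_A=D^TX_B,\qquad \partial_tX_B=-DX_A-\gamma X_B,\qquad (DX_A)_{2j}=\tau_{2j-1}X_{2j-1}+\tau_{2j}X_{2j+1}.
\label{sym}
\end{equation}
For $\gamma=0$, the vector $\chi=(X_A,iX_B)$ obeys $i\partial_t\chi=J\chi$, where $J$ is the Hermitian chain with hoppings $\tau_n$.

This change of variables is bounded in both directions. Indeed, phase invariance gives $L^-\Psi=0$. Hence $\Psi_1\ne0$ and $|\Psi_{2j+1}/\Psi_{2j-1}|=(1+o(1))\,t_{2j-1}/t_{2j}$, so $\Psi$ decays exponentially by (i). Therefore $\mu_n-t_n$ and $\nu_n-t_n$ decay exponentially, and $p_n$ has a finite positive limit.

The $\tau_n$ inherit the product bound in (i). Solving $DX_A=f$ site by site from the edge then shows that $D$ has a bounded right inverse and exactly one null vector, which is exponentially localised. In particular $K=DD^T$ is bounded below by a positive constant. We have proved the following.

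\medskip\noindent\textbf{Result 1.} \emph{Let $\gamma=0$. Every regular edge mode is linearly stable. The linearized flow conserves $\sum_np_n^\pm(x_n^\pm)^2$ in each channel, and}
\begin{equation}
\sup_t\|e^{t\cA}\|\le\max_\pm\Big(\sup_np_n^\pm\big/\inf_np_n^\pm\Big)^{1/2}<\infty .
\label{gain}
\end{equation}
\emph{All frequencies are real. The zero frequency is isolated, has multiplicity two, and has no Jordan block.}\medskip

Chiral symmetry alone would not be enough. Take a periodic linear chain and make only its first bond nonlinear, with $g_1(z)=(t_1-|z|^2)z$. Then $\partial_t^2x_B^+=-L^+L^-x_B^+$. On $B$, the matrix $L^+L^-$ is symmetric and has first diagonal entry $t_1g_1'(\Psi_1)+t_2^2$. This is negative for large $\Psi_1$, so the edge mode is exponentially unstable.

The two zero frequencies in Result 1 correspond to changes of amplitude and of phase. The edge modes near $\Psi$ form a smooth family $\Psi(\alpha)$, labelled by the complex amplitude $\alpha$ on the first site (Appendix~\ref{appA}). The strongest stability one can expect is thus convergence to a nearby member of this family. One way to obtain it is loss on $B$, which is used to select the zero mode in linear lattices \cite{Poli} and to stabilise driven nonlinear modes in the simulations of Ref.~\cite{Bai}.

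\medskip\noindent\textbf{Result 2.} \emph{Let $\gamma>0$ and let $\Psi$ be a regular edge mode. There are $C,\lambda>0$ such that, if $\varepsilon=\|\psi(0)-\Psi\|$ is small enough, the solution of \eqref{model} satisfies}
\begin{equation}
\|\psi(t)-\Psi(\alpha_\infty)\|\le C\varepsilon e^{-\lambda t}\qquad(t\ge0)
\end{equation}
\emph{for some $\alpha_\infty$ with $|\alpha_\infty-\Psi_1|\le C\varepsilon$.}\medskip

This applies to every edge mode of the cubic model \eqref{JDmodel} with $t_1',t_2'\ge0$, including the plateau modes.

Without loss, a perturbation can only leave by radiating into the bulk. Take periodic linear hoppings $t_1<t_2$, with dispersion $\omega(k)=|t_1+t_2e^{ik}|$. We say that $\Psi$ \emph{has no internal mode} if two conditions hold in both channels: $K$ has no eigenvalue outside the band $[(t_2-t_1)^2,(t_2+t_1)^2]$, and $Kv=Ev$ has no nonzero bounded solution at either end $E$ of the band.

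\medskip\noindent\textbf{Result 3.} \emph{Let $\gamma=0$, let the linear hoppings be periodic as above, and suppose that $F_n$ has no cubic term for large $n$. Let $\Psi$ be a regular edge mode with no internal mode. If $\varepsilon=\|n(\psi(0)-\Psi)\|$ is small enough, there is an $\alpha_\infty$ such that}
\begin{equation}
\|\psi(t)-\Psi\|\le C\varepsilon,\qquad \|\psi(t)-\Psi(\alpha_\infty)\|_\infty\le C\varepsilon\jb t^{-1/3}\qquad(t\ge0).
\end{equation}
\emph{There is no internal mode whenever $\tau_{2j-1}\le t_1$ and $\tau_{2j}=t_2$ for all $j$ in both channels.}\medskip

The last criterion can hold at all amplitudes at once. For \eqref{bond}, it suffices that the inter-cell bonds be linear and that the intra-cell bonds satisfy $0<g_{2j-1}'\le t_1$. An example is
\begin{equation}
g_1(z)=\frac{t_1z}{(1+|z|^4)^{1/4}},\qquad g_2(z)=t_2z .
\end{equation}
The recursion $\Psi_{2j+1}=-g_1(\Psi_{2j-1})/t_2$ gives an edge mode for every $\Psi_1\neq0$, and all of these modes are asymptotically stable. The same is true for the saturation $t_1z(1+|z|^2)^{-1/2}$ on a finite sample attached to a linear chain. It is also true for the power-conserving Hamiltonian
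\[
2\sum_j\Big[h\big(|\psi_{2j-1}|^2+|\psi_{2j}|^2\big)\Re(\bar\psi_{2j-1}\psi_{2j})+t_2\Re(\bar\psi_{2j}\psi_{2j+1})\Big],\qquad h(I)=t_1(1+I^2)^{-1/4},
\]
for which $\tau_{2j-1}^2=t_1^2(1+\Psi_{2j-1}^4)^{-3/2}$.

The proof uses the modulation method of Soffer and Weinstein \cite{SW} and the $\ell^q$ decay estimates of Mielke and Patz \cite{MP}. Asymptotic stability was obtained by modulation for solitons of the discrete nonlinear Schr\"odinger equation, of small amplitude \cite{KPS,CT,MizP} or near the anticontinuum limit \cite{MY}, with nonlinearities of degree above five. Reference~\cite{MizP} already makes use of Ref.~\cite{MP}. Our argument reaches quintic terms with the help of the chiral pinning: all edge modes have the same frequency, so their linearizations differ only near the edge.

We now turn to the plateau modes. Consider \eqref{JDmodel} with $t_1'>t_2'\ge0$. The moduli $a_j=|\Psi_{2j-1}|$ obey $g_2(a_{j+1})=g_1(a_j)$, a recursion with a repelling fixed point $a_*=[(t_2-t_1)/(t_1'-t_2')]^{1/2}$. Every $a_1\in(0,a_*)$ gives an edge mode. Let $\ell$ be the number of cells with $a_j\ge a_*/2$. This is the length of the plateau, and it diverges as $a_1\to a_*$.

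An infinite plateau is unstable. Since $g_1'(a_*)-g_2'(a_*)=2(t_2-t_1)$, Eq.~\eqref{channels} with $\gamma=0$ gives the growth rate $\sqrt2\,(t_2-t_1)$ at wave number $\pi$. Yet by Result 1, no finite plateau has a growing eigenmode. The two facts are compatible because a disturbance is amplified only while it travels toward the domain wall. By \eqref{weights}, the gain per cell in the amplitude channel is $e^\kappa$, where
\begin{equation}
\kappa=\frac12\ln\frac{t_2\,(t_1+3t_1'a_*^2)}{t_1\,(t_2+3t_2'a_*^2)}>0 .
\label{kappa}
\end{equation}
This number fixes the noise threshold of the full nonlinear equation.

\medskip\noindent\textbf{Result 4.} \emph{Let $\gamma=0$. There are $c,C>0$, independent of $\ell$, with the following properties.}

\emph{(a) If $\eta=e^{\kappa\ell}\|\psi(0)-\Psi\|\le c$, then $\|\psi(t)-\Psi\|\le C\eta$ for $0\le t\le c/\eta$.}

\emph{(b) For every $\delta>0$ there is an $\eta_\delta>0$ such that, for all large $\ell$, some solution with $\|\psi(0)-\Psi\|\le e^{-(\kappa-\delta)\ell}$ reaches amplitude $\eta_\delta$ on a $B$ site before time $C\ell$. It is then at distance at least $\eta_\delta$ from every edge mode.}

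\emph{Moreover $\sup_t\|e^{t\cA}\|=e^{\kappa\ell+o(\ell)}$.}\medskip

Thus all perturbations below $e^{-(\kappa+\delta)\ell}$ stay exponentially small for an exponentially long time, while some of size $e^{-(\kappa-\delta)\ell}$ grow to a size independent of $\ell$. Exponentially small thresholds are known for convectively unstable states of dissipative equations \cite{CC,SS}, and were recently discussed for lattices with built-in nonreciprocity \cite{SunHu}. Here the linear lattice is Hermitian, and the edge mode creates the nonreciprocity itself.

For the parameters $(t_1,t_2,t_1',t_2')=(0.6,1,1,0)$ of Ref.~\cite{JD}, the threshold is $3^{-\ell/2+o(\ell)}$. This is consistent with the growth seen there, at the fixed noise level $10^{-3}$, once a plateau forms. For the worst perturbation, each tenfold reduction of the noise asymptotically allows about $4.2$ more cells.

In conclusion, chiral symmetry protects the dynamics of nonlinear edge modes as well as their energy, provided that the effective couplings keep their sign. The modes are then linearly stable at any amplitude, and asymptotically stable under loss on the empty sublattice. Under the conditions of Result 3 they are asymptotically stable with no loss at all. Two questions remain open. Longer-range couplings create loops, which in general obstruct the transformation \eqref{weights}. For a lossless chain with cubic terms in every cell, our nonlinear bounds cover only finite times.

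\appendix

\section{Modulation and the lossy chain}\label{appA}

We may take $\Psi_1>0$. Consider the map that sends a real sequence on $A$ to its first entry and to the values of $F$ on $B$. Its differential at $\Psi$ is $x\mapsto(x_1,L^+x)$. By forward recursion and (i), this is invertible on $\ell^2$ with a small exponential weight. The implicit function theorem gives a smooth curve of regular edge modes $\Psi(\alpha)$ with first entry $\alpha$. We extend it to complex $\alpha$ by phase rotation. Below, $\alpha$ stays near $\Psi_1$ and all constants are uniform in $\alpha$.

Let $\cA(\alpha)$ be the linearization at $\Psi(\alpha)$. Let $\Pi(\alpha)$ be the projection onto its kernel that is orthogonal in the variables $X$. By \eqref{sym}, $\Pi\cA=\cA\Pi=0$. The range of $\Pi$ has real dimension two, so it is the tangent plane of the family. Choose $\sigma>0$ such that $\Psi(\alpha)$, the null vectors and their $\alpha$-derivatives are $O(e^{-4\sigma n})$. Set $\|w\|_\loc=\|e^{-\sigma n}w\|$ and $|w|_n=\max_{|m-n|\le1}|w_m|$.

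By the implicit function theorem, a state near $\Psi$ can be written as $\psi=\Psi(\alpha)+w$ with $\Pi(\alpha)w=0$. Initially $\alpha-\Psi_1$ and $w$ are $O(\varepsilon)$, in the norm that defines $\varepsilon$. The equation of motion is
\[
\dot w=\cA(\alpha)w+N-\partial_\alpha\Psi\,\dot\alpha,\qquad |N_n|\le C|w|_n^2 ,
\]
where $N$ is the Taylor remainder of $-iF$ and $\partial_\alpha$ is the real differential. Differentiating $\Pi w=0$ gives $\partial_\alpha\Psi\,\dot\alpha-(\partial_\alpha\Pi\,\dot\alpha)w=\Pi N$. Since $\partial_\alpha\Psi$ is injective, for small $w$ we get
\begin{equation}
|\dot\alpha|\le C\|w\|_\loc^2 .
\label{alphadot}
\end{equation}
Fix a reference value $\alpha_*$. Put $P=1-\Pi(\alpha_*)$, $U(t)=e^{t\cA(\alpha_*)}P$ and $y=Pw$. Then
\begin{equation}
y(t)=U(t)w(0)+\int_0^tU(t-s)f(s)\,\dd s,\qquad f=[\cA(\alpha)-\cA(\alpha_*)]w+N-\partial_\alpha\Psi\,\dot\alpha .
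\label{duhamel}
\end{equation}
Since $w-y=[\Pi(\alpha_*)-\Pi(\alpha)]w$, we also have
\begin{equation}
|w_n-y_n|\le Ce^{-2\sigma n}|\alpha-\alpha_*|\,\|w\|_\loc .
\label{wy}
\end{equation}

To prove Result 2, take $\alpha_*=\Psi_1$. On the orthogonal complement of $\ker D$, the map $X_A\mapsto Z=K^{-1/2}DX_A$ is an isometry, and \eqref{sym} reads
\begin{equation}
\dot Z=K^{1/2}X_B,\qquad \dot X_B=-K^{1/2}Z-\gamma X_B .
\label{osc}
\end{equation}
By the spectral theorem, these are damped oscillators with frequencies in a compact subset of $(0,\infty)$. Hence $\|U(t)\|\le Ce^{-2\lambda t}$ for some $\lambda>0$.

As long as $|\alpha-\alpha_*|+\|w\|\le r$ with $r$ small, we have $\|w\|\le2\|y\|$ and $\|f\|\le Cr\|w\|$. Gronwall's inequality gives $\|w(t)\|\le C\varepsilon e^{-\lambda t}$, and \eqref{alphadot} gives $|\dot\alpha|\le C\varepsilon^2e^{-2\lambda t}$. For small $\varepsilon$ the bound $r$ is therefore never reached, and Result 2 follows.

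\section{Dispersion around an edge mode}\label{appB}

We work under the assumptions of Result 3, in one channel, and index the $B$ sites by their cell $j\ge1$.

\emph{The criterion.} Suppose that $\tau_{2j-1}\le t_1$ and $\tau_{2j}=t_2$. For real $v$ with $v_0=0$ we have $\langle v,Kv\rangle=\sum_j(\tau_{2j-1}v_j+t_2v_{j-1})^2$. Young's inequality gives
\[
(t_2-t_1)(t_2v_{j-1}^2-t_1v_j^2)\le(\tau_{2j-1}v_j+t_2v_{j-1})^2\le(t_2+t_1)(t_2v_{j-1}^2+t_1v_j^2).
\]
For $j=1$ both bounds hold with a margin $cv_1^2$, $c>0$. Summing,
\[
(t_2-t_1)^2\|v\|^2+cv_1^2\le\langle v,Kv\rangle\le(t_2+t_1)^2\|v\|^2-cv_1^2 .
\]
So there is no spectrum outside the band. Let $v$ be a bounded solution at a band end $E$, and put $v_j^R=\phi_jv_j$ with $\phi_j=\max(1-j/R,0)$. Then
\[
\langle v^R,(K-E)v^R\rangle=-\sum_jK_{j,j+1}(\phi_{j+1}-\phi_j)^2v_jv_{j+1}=O(1/R).
\]
Letting $R\to\infty$ gives $v_1=0$, and hence $v=0$.

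\emph{Reduction to the linear chain.} Call a matrix local if its entries are $O(e^{-c|j-m|})$ for some $c>0$. The coefficients of the Jacobi matrix $K$ converge exponentially to those of $K_0$, the Dirichlet operator with symbol $\omega(k)^2$.

We use the Jost solution $u_j(z)$, $j\ge0$, of the recurrence of $K$ at energy $t_1^2+t_2^2+t_1t_2(z+1/z)$. It is normalised by $z^{-j}u_j\to1$, with the convention $K_{0,1}=t_1t_2$ \cite{Teschl}. For exponentially converging coefficients, its Volterra series shows that $z^{-j}u_j(z)$ is analytic in a disc of radius larger than one. On that disc it is bounded uniformly in $j$, real for real $z$, and continuous in $\alpha$.

Zeros of $u_0$ with $|z|<1$ are eigenvalues outside the band. Zeros at $z=\pm1$ give bounded solutions at the band ends. Other zeros with $z=e^{ik}$ are excluded by the Wronskian identity $\Im(u_1\bar u_0)=\sin k$. So $u_0$ has no zero in the closed unit disc, and this persists for nearby $\alpha$.

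The Weyl function $-u_1/(t_1t_2u_0)$ is then continuous up to the band. By Stieltjes inversion, the spectral measure of the first site is $\frac2\pi\sin^2k\,|u_0|^{-2}\dd k$ on $(0,\pi)$. The normalised eigenfunctions are therefore
\[
\varphi_j(k)=\frac{\Im(u_j\bar u_0)}{|u_0|}=\Im\big[e^{ijk}b_j(e^{ik})\big],\qquad b_j(z)=\frac{z^{-j}u_j(z)\,u_0(1/z)}{\sqrt{u_0(z)u_0(1/z)}} .
\]
The $b_j$ are analytic and uniformly bounded in an annulus around the unit circle. Their Laurent coefficients $b_{j,r}$ are real and $O(e^{-c|r|})$. Hence
\[
W_{jm}=\frac2\pi\int_0^\pi\varphi_j(k)\sin(mk)\,\dd k=b_{j,m-j}-b_{j,-m-j}
\]
is a local orthogonal matrix with $K=WK_0W^T$. Since $1/\omega$ is analytic, $K_0^{-1/2}$ and $K^{-1/2}$ are local too.

By \eqref{osc}, $\zeta=W^T(Z+iX_B)$ solves $i\dot\zeta=K_0^{1/2}\zeta$. On the range of $P$ we recover $X_A=D^TK^{-1/2}W\Re\zeta$ and $X_B=W\Im\zeta$. Up to local matrices, $U(t)$ is thus the convolution of the odd extension of $\zeta$ with
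\[
G_t(j)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{ijk-it\omega(k)}\dd k .
\]

\emph{Linear estimates.} We claim that, for $0\le\beta<1/2$,
\begin{align}
\jb t^{1/3}\|U(t)f\|_\infty+\jb t^{4/15}\|U(t)f\|_5&\le C\|f\|_1,\label{L1}\\
\|n^\beta U(t)f\|&\le C\jb t^\beta\|n^\beta f\|,\label{L2}\\
\int\jb t^{2\beta}\|U(t)f\|_\loc^2\,\dd t&\le C\|n^\beta f\|^2.\label{L3}
\end{align}
Local matrices are bounded in all these spatial norms once $\sigma$ is small enough. It is therefore sufficient to treat $\zeta$.

Estimate \eqref{L1} is of the type found in Ref.~\cite{MP}, and we recall the argument for $t\ge1$. Differentiating $\omega^2$ gives
\[
\omega\omega'=-t_1t_2\sin k,\qquad \omega'^2+\omega\omega''=-t_1t_2\cos k,\qquad 3\omega'\omega''+\omega\omega'''=t_1t_2\sin k .
\]
So $\omega''$ and $\omega'''$ never vanish together, and van der Corput's lemma \cite{Stein} gives $|G_t|\le Ct^{-1/3}$. For $|j|\ge Vt$ with $V$ large, a contour shift gives $|G_t(j)|\le Ce^{-c|j|}$.

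For $|j|\le Vt$, let $d$ be the distance from $j/t$ to the velocities $\omega'(k_0)$ at the finitely many zeros $k_0$ of $\omega''$. Suppose $d\ge t^{-2/3}$. Within $c\sqrt d$ of a point $k_0$, the derivative of the phase is piecewise monotone and at least $td/2$ in modulus. Elsewhere $|\omega''|\ge c'\sqrt d$. The same lemma gives $|G_t(j)|\le C(td)^{-1}+Ct^{-1/2}d^{-1/4}\le Ct^{-1/2}d^{-1/4}$. Summing over $j$ yields $\|G_t\|_5^5\le Ct^{-4/3}$, which proves \eqref{L1}.

Multiplication by $e^{-it\omega}$ has norm $1$ on $L^2$ and norm at most $C\jb t$ on $H^1$. Interpolation gives \eqref{L2}.

For \eqref{L3}, put $\hat\zeta(k)=\sum_m\zeta_m(0)\sin mk$ and use $\omega$ as the integration variable:
\[
\zeta_j(t)=\int_{t_2-t_1}^{t_2+t_1}e^{-it\omega}\rho_j(k(\omega))\,\dd\omega,\qquad \rho_j(k)=\frac{2\omega(k)}{\pi t_1t_2}\,\frac{\sin jk}{\sin k}\,\hat\zeta(k).
\]
The factor in front of $\hat\zeta$ has $C^1$ norm $O(j^2)$, so $\|\rho_j\|_{H^\beta(0,\pi)}\le Cj^2\|m^\beta\zeta(0)\|$. On $[0,\pi]$ we have $|\omega(k)-\omega(k')|\ge c|k-k'|(\sin k+\sin k')$. Because $1+2\beta\le2$, it follows that
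\[
\frac{|\omega'(k)\,\omega'(k')|}{|\omega(k)-\omega(k')|^{1+2\beta}}\le\frac{C}{|k-k'|^{1+2\beta}} .
\]
By the double-integral form of the $H^\beta$ seminorm, the change of variable from $k$ to $\omega$ is bounded on $H^\beta$. It is also bounded on $L^2$. Extension by zero from an interval is bounded on $H^\beta$ for $\beta<1/2$ \cite{LM}. Plancherel's theorem now gives $\|\jb t^\beta\zeta_j\|_{L^2_t}\le Cj^2\|m^\beta\zeta(0)\|$. Summing with the exponential weight proves \eqref{L3}.

\section{The lossless chain}\label{appC}

We complete the proof of Result 3. Take $\beta=3/10$ and define
\[
M(T)=\sup_{t\le T}\Big[\jb t^{1/3}\|w\|_\infty+\jb t^{4/15}\|w\|_5+\jb t^{-\beta}\|n^\beta w\|\Big]+\Big(\int_0^T\jb t^{2\beta}\|w\|_\loc^2\,\dd t\Big)^{1/2}.
\]
The flow is locally well posed in the norm $\|n\psi\|$, and it continues as long as $\|\psi\|_\infty$ stays bounded. So $M$ is continuous, and $M(0)\le C\varepsilon$. Assume that $M=M(T)$ is small, and choose $\alpha_*=\alpha(T)$ in \eqref{duhamel}. By \eqref{alphadot},
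\begin{equation}
|\alpha(t)-\alpha_*|\le CM^2\jb t^{-2\beta}\qquad(t\le T).
\label{alphaconv}
\end{equation}
For large $n$, the second derivative of $F_n$ vanishes to third order at the origin. Hence $|N_n|\le Ce^{-4\sigma n}|w|_n^2+C|w|_n^5$, and
\[
|f_n|\le Ce^{-2\sigma n}m(t)+C|w|_n^5,\qquad m=|\alpha-\alpha_*|\,\|w\|_\loc+\|w\|_\loc^2 .
\]
Since $2\beta>\frac13$ and $3\beta-\frac13>\frac12$, Eq.~\eqref{alphaconv} and the Cauchy--Schwarz inequality give
\begin{equation}
\int_0^T\jb s^{1/3}m(s)\,\dd s\le CM^2 .
\label{mint}
\end{equation}
The quintic term has $\ell^1$ norm at most $CM^5\jb s^{-4/3}$. Its $\ell^2$ norm with weight $n^\beta$ is at most $C\|w\|_\infty^4\|n^\beta w\|\le CM^5\jb s^{\beta-4/3}$. As $\beta<1/3$, we obtain
\begin{equation}
\int_0^T\big(\|n^\beta f\|+\jb s^\beta\|f\|\big)\,\dd s\le CM^2 .
\label{fint}
\end{equation}

We insert these bounds in \eqref{duhamel}. For $\vartheta=1/3$ and $\vartheta=4/15$,
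\[
\int_0^t\jb{t-s}^{-\vartheta}\big[m(s)+M^5\jb s^{-4/3}\big]\dd s\le CM^2\jb t^{-\vartheta}.
\]
For the first term this follows from \eqref{mint} and $\jb t\le\jb{t-s}\jb s$. For the second, split the integral at $t/2$. With \eqref{L1}, this bounds the first two norms of $y$ in $M$ by $C\varepsilon+CM^2$.

The third norm has the same bound, by \eqref{L2} and \eqref{fint}. For the fourth, use $\jb t^\beta\le\jb{t-s}^\beta+\jb s^\beta$ and Minkowski's inequality. Then apply \eqref{L3} with the exponents $\beta$ and $0$, followed by \eqref{fint}. By \eqref{wy} and \eqref{alphaconv}, replacing $y$ by $w$ costs $O(M^3)$.

Thus $M\le C\varepsilon+CM^2$, with $C$ independent of $T$. By continuity $M\le 2C\varepsilon$ for all $T$, and by \eqref{alphaconv} $\alpha$ stays near $\Psi_1$. Equation \eqref{alphaconv} also gives a limit $\alpha_\infty$, with $|\alpha(t)-\alpha_\infty|\le C\varepsilon^2\jb t^{-3/5}$. Finally, \eqref{gain} and \eqref{fint} give $\|w(t)\|\le C\varepsilon$. This proves Result 3.

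\section{Noise threshold of the plateau}\label{appD}

In this appendix all constants are independent of $\ell$, and $\asymp$ denotes bounds in both directions up to such constants.

\emph{The weights.} The increasing map $g_2^{-1}\circ g_1$ lies below the identity on $(0,a_*)$. Its slope is $t_1/t_2<1$ at $0$ and $g_1'(a_*)/g_2'(a_*)>1$ at $a_*$. So there is a $q<1$ such that
\begin{equation}
0<a_*-a_j\le Cq^{\ell-j}\quad(j\le\ell),\qquad a_j\le Cq^{j-\ell}\quad(j>\ell).
\label{profile}
\end{equation}
In both channels $\nu_n=t_n$. In the amplitude channel $\mu_{2j-1}=g_1'(a_j)$ and $\mu_{2j}=g_2'(a_{j+1})$. In the phase channel, $g'(a)$ is replaced by $g(a)/a$. The errors in \eqref{profile} are summable, so for $n$ in cell $j$,
\begin{equation}
p_n^+\asymp e^{-2\kappa\min(j,\ell)},\qquad p_n^-\asymp(t_1/t_2)^{\min(j,\ell)} .
\label{pplateau}
\end{equation}
Since $e^{2\kappa}>t_2/t_1$, we have $ce^{-2\kappa\ell}\le p_n^+\le Cp_n^-\le C'$. In particular, \eqref{gain} gives $\|e^{t\cA}\|\le Ce^{\kappa\ell}$.

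\emph{Part (a).} Let $Q=\sum_{\pm,n}p_n^\pm(x_n^\pm)^2$. By (ii) and (iii), the states that are real on $A$ and imaginary on $B$ form an invariant subspace of the nonlinear flow. This is the subspace $x^-=0$. For $\|w\|_\infty\le1$, the two components of the Taylor remainder therefore satisfy
\[
|N_n^+|\le C|w|_n^2,\qquad |N_n^-|\le C|w|_n\,|x^-|_n .
\]
Neighbouring weights are comparable and $p^+\le Cp^-$, so $\dot Q\le C\|w\|_\infty Q$. The quantity $Y=e^{\kappa\ell}\sqrt Q$ satisfies $\|w\|\le CY$, $Y(0)\le C\eta$ and $\dot Y\le CY^2$. Integrating proves (a).

\emph{Part (b): weighted norms.} We stay in the subspace $x^-=0$ and use the variable $\chi$ defined after \eqref{sym}. Fix $\delta\in(0,1/2)$. Constants may now depend on $\delta$.

The plateau hoppings are $\tau_i^*=[t_ig_i'(a_*)]^{1/2}$ for $i=1,2$. Let $v$ be the smaller one, and call the bonds of that parity weak (choose either parity if they are equal). Since $a_j<a_*$, every weak bond has $\tau_n\le v$. For $n\le2\ell$, let $d_n$ be the number of weak bonds between the sites $n$ and $2\ell$. For $n>2\ell$, put $d_n=0$. After multiplying $p^+$ by $e^{2\kappa\ell}$, Eq.~\eqref{pplateau} reads
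\begin{equation}
|w_n|\asymp e^{-\kappa d_n}|\chi_n| .
\label{phys}
\end{equation}
Define $\|\chi\|_{(\theta)}=\|e^{-\theta d}\chi\|$ for $\theta>0$. The anti-Hermitian part of $e^{-\theta d}Je^{\theta d}$ lives on the weak bonds, which are disjoint. Its norm is thus at most $v\sinh\theta$, and
\begin{equation}
\|e^{-itJ}\chi\|_{(\theta)}\le e^{tv\sinh\theta}\|\chi\|_{(\theta)}\qquad(t\ge0).
\label{growth}
\end{equation}

The plateau dispersion $\omega_*(k)=[\tau_1^{*2}+\tau_2^{*2}+2\tau_1^*\tau_2^*\cos k]^{1/2}$ satisfies $\sup_{(0,\pi)}|\omega_*'|=v$. Choose $k_0\in(0,\pi)$ with $|\omega_*'(k_0)|$ close to $v$, and then a small $\theta\in(0,\delta\kappa)$. Set
\[
z=\omega_*(k_0-i\theta),\quad \lambda=\Im z,\quad \theta_\pm=(1\pm\tfrac14)\theta,\quad \lambda_\pm=v\sinh\theta_\pm,\quad T=(1-\tfrac\delta2)\,\ell/v .
\]
We can arrange that $\lambda/(v\theta)$ and $\lambda_\pm/(v\theta_\pm)$ lie within $\delta/100$ of $1$. Then
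\begin{equation}
\lambda_-<\lambda<\lambda_+<2\lambda_-,\qquad (\lambda_+-\lambda)T\le\tfrac\theta4(1-\tfrac\delta4)\ell,\qquad (\lambda-\lambda_-)T\ge\tfrac\theta4(1-\tfrac{3\delta}4)\ell .
\label{rates}
\end{equation}

\emph{A growing linear solution.} Let $u\in\ell^2$ solve $(J-z)u=b\,e_1$, where $e_1$ is the first site. Choose the number $b$ so that $|u_{2\ell}|+|u_{2\ell+2}|=1$. This is possible because a solution of the recurrence that vanishes at both sites vanishes everywhere.

The part of $u$ beyond the site $2\ell$ is the resolvent of a Hermitian half-chain applied to a source of size $O(1)$. Its norm is therefore at most $C/\lambda$. On the plateau, \eqref{profile} shows that the transfer matrices over one cell differ by summable errors from a fixed diagonalisable matrix with eigenvalues $e^{\pm i(k_0-i\theta)}$. Iterating backward from the wall gives
\[
|u_n|\le Ce^{\theta d_n}\quad(n\le2\ell),\qquad |b|\le Ce^{\theta\ell}.
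\]
Write $u=u'+u''$, where $u'$ is the part near the edge, on the sites with $d_n>(1-\delta)\ell$. Then
\[
\|u\|_{(\theta_+)}\le C,\qquad \|u''\|_{(\theta_-)}\le Ce^{\theta(1-\delta)\ell/4},\qquad \|be_1\|_{(\theta_+)}\le Ce^{-\theta\ell/4}.
\]
Let $\chi(t)=e^{-\lambda T}e^{-itJ}u'$. Duhamel's formula gives
\[
\chi(t)=e^{-\lambda T}\Big[e^{-izt}u-e^{-itJ}u''-ib\int_0^te^{-izs}e^{-i(t-s)J}e_1\,\dd s\Big].
\]
Estimate the second term by \eqref{growth} with $\theta_-$, using $\|\cdot\|_{(\theta_+)}\le\|\cdot\|_{(\theta_-)}$. Estimate the third by \eqref{growth} with $\theta_+$. By \eqref{rates}, each contributes at most $Ce^{-\theta\delta\ell/16}e^{-\lambda_-(T-t)}$ for $0\le t\le T$. Hence, for large $\ell$,
\begin{equation}
\|\chi(t)\|_{(\theta_+)}\le C_0e^{-\lambda_-(T-t)},\qquad |\chi_{2\ell}(T)|+|\chi_{2\ell+2}(T)|\ge\tfrac12 .
\label{linsol}
\end{equation}
By \eqref{phys}, the physical norm at $t=0$ is at most $Ce^{-(\kappa-\theta)(1-\delta)\ell}\le Ce^{-\kappa(1-2\delta)\ell}$.

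A physical $\chi$ is real on $A$ and imaginary on $B$. Our solution can be written $\chi=\chi^{(1)}+i\chi^{(2)}$, where both terms are solutions of this form and are bounded site by site by $|\chi|$. One of them satisfies \eqref{linsol} with $\frac14$ in place of $\frac12$, and we rename it $\chi$. Since $\delta$ is arbitrary, this already proves $\sup_t\|e^{t\cA}\|=e^{\kappa\ell+o(\ell)}$.

\emph{The nonlinear solution.} We finish with the bootstrap of Guo and Strauss \cite{GS}. Let $\xi(t)$ be the nonlinear perturbation, in the same variables, with $\xi(0)=r\chi(0)$. Since $\theta_+\le\kappa$, Eq.~\eqref{phys} gives $\|w\|_\infty\le C\|\xi\|_{(\theta_+)}$. The nonlinear term thus has norm at most $C\|\xi\|_{(\theta_+)}^2$.

As long as $\|\xi(t)\|_{(\theta_+)}\le2C_0re^{-\lambda_-(T-t)}$, Eq.~\eqref{growth} and $\lambda_+<2\lambda_-$ give
\[
\|\xi(t)-r\chi(t)\|_{(\theta_+)}\le C\int_0^te^{\lambda_+(t-s)}\|\xi(s)\|_{(\theta_+)}^2\,\dd s\le Cr^2e^{-2\lambda_-(T-t)} .
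\]
For small $r$, independent of $\ell$, this improves the assumed bound, which therefore holds up to $T<\ell/v$. Then $|\xi_{2\ell}(T)|+|\xi_{2\ell+2}(T)|\ge r/4-Cr^2\ge r/8$. Both sites belong to $B$, and $|\psi_n|\asymp|\xi_n|$ there. Renaming $\delta$ proves (b).

\begin{thebibliography}{99}
\bibitem{SSH} W.~P. Su, J.~R. Schrieffer and A.~J. Heeger, Phys. Rev. Lett. \textbf{42}, 1698 (1979).
\bibitem{JD} L. Jezequel and P. Delplace, \emph{Nonlinear edge modes from topological 1D lattices}, arXiv:2107.10016.
\bibitem{Guo} X. Guo, L. Jezequel, M. Padlewski, H. Lissek, P. Delplace and R. Fleury, \emph{Practical realization of chiral nonlinearity for strong topological protection}, arXiv:2403.10590.
\bibitem{Zhou} D. Zhou, \emph{Topological boundary modes in nonlinear dynamics with chiral symmetry}, arXiv:2403.12480.
\bibitem{Bai} K. Bai, J.-Z. Li, T.-R. Liu, L. Fang, D. Wan and M. Xiao, \emph{Arbitrarily configurable nonlinear topological modes}, arXiv:2402.07224.
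\bibitem{Sone} K. Sone \emph{et al.}, \emph{Transition from topological to chaos in the nonlinear Su-Schrieffer-Heeger model}, arXiv:2403.03038.
\bibitem{Ma} Y.-P. Ma and H. Susanto, \emph{Topological edge solitons and their stability in a nonlinear Su-Schrieffer-Heeger model}, arXiv:2010.12542.
\bibitem{Chaunsali} R. Chaunsali \emph{et al.}, \emph{Stability of topological edge states under strong nonlinear effects}, arXiv:2010.13142.
\bibitem{Yosia} A. Yosia, R. Rusin, R. Kusdiantara and H. Susanto, \emph{Dynamics and stabilization of topological edge solitons in driven-damped nonlinear SSH lattices}, arXiv:2606.15567.
\bibitem{KSW} R. Kassem, A. Sagiv and M.~I. Weinstein, \emph{Dispersive decay bounds for the SSH model on the half-line}, arXiv:2605.08372; see also arXiv:2505.14498.
\bibitem{LHW} H. Li, A. Hofstrand and M.~I. Weinstein, \emph{Stability of traveling waves in a nonlinear hyperbolic system approximating a dimer array of oscillators}, arXiv:2402.07567.
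\bibitem{Hadad} Y. Hadad, A.~B. Khanikaev and A. Al\`u, Phys. Rev. B \textbf{93}, 155112 (2016).
\bibitem{HN} N. Hatano and D.~R. Nelson, Phys. Rev. Lett. \textbf{77}, 570 (1996).
\bibitem{YW} S. Yao and Z. Wang, Phys. Rev. Lett. \textbf{121}, 086803 (2018).
\bibitem{QR} J. Quirk and R. Ruppert, Rev. Econ. Stud. \textbf{32}, 311 (1965).
\bibitem{Poli} C. Poli, M. Bellec, U. Kuhl, F. Mortessagne and H. Schomerus, Nat. Commun. \textbf{6}, 6710 (2015).
\bibitem{SW} A. Soffer and M.~I. Weinstein, Commun. Math. Phys. \textbf{133}, 119 (1990).
\bibitem{MP} A. Mielke and C. Patz, Appl. Anal. \textbf{89}, 1493 (2010).
\bibitem{KPS} P.~G. Kevrekidis, D.~E. Pelinovsky and A. Stefanov, arXiv:0810.1778.
\bibitem{CT} S. Cuccagna and M. Tarulli, arXiv:0808.2024.
\bibitem{MizP} T. Mizumachi and D. Pelinovsky, Discrete Contin. Dyn. Syst. Ser. S \textbf{5}, 971 (2012).
\bibitem{MY} M. Maeda and M. Yoneda, arXiv:2112.00998.
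\bibitem{CC} J.-M. Chomaz and A. Couairon, Phys. Fluids \textbf{11}, 2977 (1999).
\bibitem{SS} B. Sandstede and A. Scheel, J. Differential Equations \textbf{208}, 176 (2005).
\bibitem{SunHu} K. Sun and H. Hu, \emph{Bypass transition via the non-Hermitian skin effect}, arXiv:2611.05563.
\bibitem{Teschl} G. Teschl, \emph{Jacobi Operators and Completely Integrable Nonlinear Lattices} (AMS, 2000), Chap.~10.
\bibitem{Stein} E.~M. Stein, \emph{Harmonic Analysis} (Princeton University Press, 1993), Chap.~VIII.
\bibitem{LM} J.-L. Lions and E. Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications}, Vol.~I (Springer, 1972), Chap.~1, Sec.~11.
\bibitem{GS} Y. Guo and W.~A. Strauss, Commun. Pure Appl. Math. \textbf{48}, 861 (1995).
\end{thebibliography}
\end{document}
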